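# Gosper's problem in several variables: bivariate terms, generic terms, and telescopers for double sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that decides whether a bivariate hypergeometric term can be written as $\Delta_x g+\Delta_y h$ with hypergeometric $g,h$. This settles the bivariate extension of Gosper's algorithm. In any number of variables, we decide summability when the arguments of the gamma factors span at most two linear forms. We also decide it for arbitrary gamma factors when the geometric factor $z_1^{x_1}\cdots z_n^{x_n}$ is generic. Finally, we decide whether a trivariate hypergeometric term has a telescoper, and compute one of minimal order. All results are unconditional.

## 1. Introduction

Let $K$ be the algebraic closure of an explicitly given finitely generated extension of $\mathbb Q$. The group $G=\mathbb Z^n$ acts on $K(x)=K(x_1,\dots,x_n)$ by the shifts $\sigma^v:x\mapsto x+v$. Write $\sigma_i$ for the unit shifts and $\Delta_i=\sigma_i-1$.

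A *hypergeometric term* $H$ is a basis of a one-dimensional $K(x)$-vector space $M$ with a semilinear $G$-action. It is specified by the rational functions $\sigma_iH/H$. An element $\varphi\in M$ is *summable* if
$$\varphi=\Delta_1g_1+\dots+\Delta_ng_n$$
for some *certificates* $g_i\in M$. Allowing other hypergeometric certificates changes nothing, because dissimilar terms are linearly independent over $K(x)$.

### Previous results

Gosper [14] decided summability for $n=1$. The multivariate extension belongs to a programme proposed by Andrews and Paule [5], and is Problem 5.1 of Chen and Kauers [10].

For $n\ge2$, complete algorithms were known for *rational functions*. They are due to Chen and Singer [11] and Hou and Wang [17] in two variables, and to Chen, Du and Fang [6] in any number. The mixed rational case was solved in 2026 in [22], which presents the hypergeometric case as the remaining goal. For bivariate hypergeometric terms, Chen, Hou and Mu [12] gave denominator estimates under extra hypotheses, but no decision procedure.

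A *telescoper* for a term $H(t,x,y)$ is a nonzero operator $L\in K(t)[\sigma_t]$ with $LH\in\Delta_xM+\Delta_yM$. Proper terms have telescopers [21]. Existence was decided by Abramov [1] for single sums, and in [8, 6] for multiple sums of rational functions. Minimal telescopers for trivariate rational functions were constructed in [7], where the hypergeometric case is left for future work.

### Normal form

By the Ore–Sato theorem [4], $H=fT$ with $f\in K(x)$ and
$$T=z_1^{x_1}\cdots z_n^{x_n}\prod_{i=1}^N\frac1{\Gamma(\ell_i)},\qquad \ell_i=\lambda_i+c_i,\qquad \ell_i+\ell_j\notin\mathbb Z\ \text{ for all } i,j. \tag{1}$$
Here $z_j\in K^*$, $c_i\in K$, and the $\lambda_i$ are primitive linear forms with integer coefficients. Formula (1) means that
$$\sigma^vT/T=z^v\prod_i 1/(\ell_i)_{\lambda_i(v)},\qquad\text{where } (a)_k=\Gamma(a+k)/\Gamma(a)\in\mathbb Q(a).$$

To bring a quotient of gamma factors to this form, use the multiplication formula to make the forms primitive. Then use the reflection formula to move all factors to the denominator and to remove pairs with $\ell_i+\ell_j\in\mathbb Z$. These steps multiply the $z_j$ by nonzero rational numbers and do not enlarge the span of the forms.

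The form (1) is computable, if only by search. Counting the factors from each class $\ell+\mathbb Z$ in $\sigma^vH/H$ shows that $H$ determines the classes $\ell_i+\mathbb Z$, and hence also $z$.

The *gamma rank* of $T$ is the dimension of the span of the $\lambda_i$. We call $T$ *generic* if $z_1,\dots,z_n$ are algebraically independent over $\mathbb Q$.

A polynomial is *integer-linear* if it is proportional to $\mu+c$, with $\mu$ a nonzero integer linear form and $c\in K$. Let $B$ be the localization of $R=K[x]$ at all integer-linear polynomials. The elements of $BT$ are the *proper* terms in $M$.

### New results

**Theorem 1.** There is an algorithm for the following problem.

> **(P)** Given $T$ and $\varphi_1,\dots,\varphi_k\in M=K(x)T$, compute the space of all $a\in K^k$ such that $\sum a_j\varphi_j$ is summable, together with certificates.

It applies in each of these cases:

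- **(a)** $n=2$ and $T$ is arbitrary; more generally, $n$ is arbitrary and $T$ has gamma rank at most $2$.
- **(b)** $n$ and the gamma rank are arbitrary, and $T$ is generic.

Rational functions have gamma rank $0$, so (a) contains the decidability of summability proved in [11, 17, 6]. Case (b) covers $w_1^{x_1}\cdots w_n^{x_n}H$ for every hypergeometric term $H$ and indeterminates $w_j$. Neither case restricts the denominators of the $\varphi_j$.

**Theorem 2.** Let $H=fT$ be a hypergeometric term in $t,x,y$.

- **(a)** It is decidable whether $H$ has a telescoper. If it does, a telescoper of minimal order can be computed.
- **(b)** Suppose that the form $t$ lies in the span of those $\lambda_i$ that differ from $\pm t$. Then $H$ has a telescoper if and only if $H=\Delta_xg+\Delta_yh+H_0$ with $g,h\in M$ and $H_0\in BT$.

Part (b) is Abramov's criterion for double sums. Section 6 also gives the exact criterion without its hypothesis.

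We do not solve (P) for non-generic terms of gamma rank at least $3$, and we make no claims about complexity.

### Method and credits

The guiding idea comes from Combot's work on closed hyperexponential 1-forms [13]. He restricts the hyperexponential function to hypersurfaces and asks whether the restriction is rational. If this happens along a whole family, the function is a pull-back from one variable. He removes the other obstructions by showing that they would force a transcendental number to be algebraic.

We transfer both steps to difference forms of top degree. In two variables, unexpected poles of certificates can be needed only on lines along which $T$ is rational. Unless $T$ is essentially a pull-back, we show that these lines form finitely many explicit orbits, and we bound the pole order on them (Proposition 5). In higher dimension, transcendence of $z$ removes all such obstructions (Proposition 9). We use neither the theorems of [13] nor Schanuel's conjecture.

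We also adapt discrete residues and orbit decompositions [11, 6], the reductions of [3, 9], the counting argument of [21], the Mellin transform viewpoint of [18], and the pole arguments of [1].

## 2. Preliminaries

We use four known results.

- **(T1)** Problem (P) is solvable for $n=1$, by the parametrized Gosper algorithm [19].
- **(T2)** For $A\in GL_s(K(y))$, one can compute a $K$-basis of the rational solutions of $Y(y+1)=A(y)Y(y)$ [2].
- **(T3)** For $p,q\in R$, one can compute $\{v\in G:\sigma^vp=q\}$, which is empty or a coset of a lattice [6, §3].
- **(T4)** If $\varphi\in BT$, then for each $j$ some nonzero $L\in K(x_j)[\sigma_j]$ satisfies $L\varphi\in\sum_{i\ne j}\Delta_iM$ [21, 20].

Let $I$ be the augmentation ideal of $O=K[G]$. The summable elements form the subspace $IM$. Hence summability is invariant under unimodular changes of variables.

Problem (P) and the homology groups $H_i(G,M)$ commute with algebraic extension of the constants. We therefore pass to algebraic closures without comment. Certificates known to exist can be found by enumeration, so it suffices to compute the space in (P). For $n=0$ this is linear algebra.

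We use Shapiro's lemma in the following form. If $G$ permutes the summands of $\bigoplus X_p$, with stabilizers $G_p$, then $H_i(G,\bigoplus X_p)$ is the direct sum of the groups $H_i(G_p,X_p)$, one for each orbit.

### Polar parts

Irreducible polynomials are taken up to constant factors. For an irreducible $p\in R$, put
$$\nu_p(fT)=\operatorname{ord}_pf+\#\{i: p\text{ divides }\ell_i+k\text{ for some integer }k\ge0\}.$$
This is the order of vanishing of (1) read as a meromorphic function. It satisfies
$$\nu_{\sigma^vp}(\sigma^vg)=\nu_p(g).$$
It suffices to check this for $g=T=1/\Gamma(\ell)$. In that case $\sigma^vT$ has valuation $1$ at $\ell+k$ for $k\ge\lambda(v)$, and valuation $0$ elsewhere.

Since $0\le\nu_p(T)\le N$, each element of $M$ has finitely many poles. Put
$$P_p=M/\{g:\nu_p(g)\ge0\}.$$
The *order* of a nonzero class in $P_p$ is $-\nu_p$ of any representative. The zero class has order $0$.

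### Restriction to subvarieties

**Lemma 3.** Let $\mathfrak p\neq0$ be a prime ideal of $R$ whose stabilizer $G_{\mathfrak p}$ has rank $r$. Then $r<n$. In suitable unimodular coordinates $x=(s,u)$, we have $G_{\mathfrak p}=\mathbb Z^r\times0$, and $\mathfrak p$ is generated by $\mathfrak q=\mathfrak p\cap K[u]$.

Put $L=\operatorname{Frac}(K[u]/\mathfrak q)$. The $G_{\mathfrak p}$-module
$$M|_{\mathfrak p}=R_{\mathfrak p}T/\mathfrak pR_{\mathfrak p}T=L(s)\overline T$$
is the module of a hypergeometric term in $r$ variables over $L$. Its gamma rank is at most that of $T$, and it is generic if $T$ is.

*Proof.* Let $v\in G_{\mathfrak p}$ and $f\in\mathfrak p$. Then $f(x+kv)\in\mathfrak p$ for all integers $k$, so all derivatives of $f$ in the direction $v$ lie in $\mathfrak p$. Thus $\mathfrak p$ is stable under all translations in that direction, and $G_{\mathfrak p}$ is saturated. This gives the coordinates. An ideal stable under every $\partial/\partial s_j$ is generated by its elements free of $s$. In particular $r<n$.

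If $\lambda_i(v)\ne0$, then $\mathfrak p$ contains no $\ell_i+k$, since it would also contain $\ell_i+k+\lambda_i(v)$. So $\sigma^vT/T$ is a unit at $\mathfrak p$. Now $\overline T$ is obtained from (1) by substituting the image of $u$ in $L$ and dropping the factors free of $s$. The remaining claims follow. ∎

When we solve (P) for $M|_{\mathfrak p}$, we obtain a subspace of $L^k$. Its intersection with $K^k$ is computed by clearing denominators in its equations and comparing coefficients in $K[u]/\mathfrak q$.

### A finite ansatz

Put $y=x_n$, $F=K(y)$ and $Q=M/\sum_{i<n}\Delta_iM$. Then $Q$ is an $F$-vector space on which $\sigma_n$ acts semilinearly and bijectively. An element $\varphi$ is summable exactly when its class $\overline\varphi$ lies in $\Delta_nQ$. Computing $F$-linear relations in $Q$ is problem (P) in $n-1$ variables over $F$.

**Lemma 4.** Suppose that $F$-linear relations in $Q$ are computable. Given a finite-dimensional $F$-subspace $W\subset Q$, one can compute
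$$\Big\{a\in K^k:\sum a_j\overline{\varphi_j}\in\Delta_nW\Big\}.$$

*Proof.* Choose a basis $w_1,\dots,w_s$ of $W$. The $\sigma_nw_i$ are also independent. Compute the $F$-space $\mathcal R$ of pairs $((a,b),(a',b'))\in F^{k+s}\times F^{k+s}$ with
$$a'=a,\qquad \sum a_j\overline{\varphi_j}+\sum b_iw_i=\sum b_i'\,\sigma_nw_i .$$
Both projections of $\mathcal R$ are injective. Hence $\mathcal R=\{(Y,AY):Y\in S\}$ for a computable subspace $S$ and some $A\in GL_{k+s}(F)$.

We need the vectors $Y=(a,b)$ with $(Y,\sigma_nY)\in\mathcal R$; here $\sigma_na=a$ forces $a\in K^k$. Solve $\sigma_nY=AY$ by (T2), impose $Y\in S$, and project to $a$. ∎

## 3. Two variables

In this section the variables are $x,y$, and $T$ has gamma rank $2$.

A *line* means an integer-linear polynomial $p$. Its stabilizer is generated by one shift $\tau=\sigma^v$. By Lemma 3, every other irreducible polynomial has trivial stabilizer. Define the *resonance* of a line by
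$$r(p)=\sup_{0\ne g\in M}\big(\nu_p(\tau g-g)-\nu_p(g)\big)\ \ge 0 .$$
Thus $r(p)\ge m$ says that $T$ is rational along the line up to order $m$ in the transverse direction.

Let $N_i=\#\{j:\lambda_j=\pm\lambda_i\}$. A *vertex* is a point of $K^2$ at which two of the $\ell_i$, with non-proportional linear parts, take integer values. A line is *critical* if it contains a vertex and one of the forms
$$k\lambda_i\pm k'\lambda_j\qquad(\lambda_i\ne\pm\lambda_j,\quad 1\le k\le N_i,\quad 1\le k'\le N_j)$$
is constant on it.

There are finitely many vertices modulo $\mathbb Z^2$. So the critical lines form finitely many $G$-orbits, which can be listed.

**Proposition 5.** Every line satisfies $r(p)\le N-1$. If $p$ is not critical, then $r(p)=0$.

*Proof.* Choose unimodular coordinates $(s,\mu)$ with $\varepsilon:=p=\mu+c$ and $\tau:s\mapsto s+1$. Write $\ell_i=a_is+b_i\varepsilon+c_i'$, where $a_i=\lambda_i(v)$. Consider only the indices with $a_i\ne0$. Such indices exist because the gamma rank is $2$.

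Put $\theta_i=b_i/a_i$. By primitivity, $\theta_i=\theta_j$ exactly when $\lambda_i=\pm\lambda_j$. We have
$$\rho:=\frac{\tau T}{T}=\text{const}\cdot\prod_i\prod_{j\in J_i}(s+\theta_i\varepsilon+\gamma_{ij})^{-\operatorname{sgn}a_i},\qquad\gamma_{ij}=\frac{c_i'+j}{a_i},$$
where $J_i$ consists of $|a_i|$ consecutive integers.

For each slope $\theta$ that occurs, define finitely supported functions $K/\mathbb Z\to\mathbb Z$ by
$$D_\theta=\sum_{\theta_i=\theta}\operatorname{sgn}(a_i)\sum_{j\in J_i}[\gamma_{ij}],\qquad E_\theta=\sum_{\theta_i=\theta}\operatorname{sgn}(a_i)\,[\operatorname{sgn}(a_i)c_i'] ,$$
where $[\gamma]$ is the indicator function of the class of $\gamma$. Let $n_\theta$ be the common value of $|a_i|$ for this slope. Then $D_\theta(\gamma)=E_\theta(n_\theta\gamma)$. A cancellation in $E_\theta$ would mean $\ell_i+\ell_j\in\mathbb Z$, which (1) excludes. So every $D_\theta$ is nonzero.

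*The order.* Suppose $r(p)\ge m\ge1$, with witness $g=fT$. Multiplying by a power of $\varepsilon$, we may take $f$ to be a unit at $\varepsilon$. Then $\rho\,\tau f\equiv f \pmod{\varepsilon^m}$. With $w=\partial_sf/f\in K(s)[[\varepsilon]]$, this gives
$$\partial_s\rho/\rho\equiv w-\tau w\pmod{\varepsilon^m}.$$
The coefficient of $\varepsilon^k$ on the left is
$$-\sum_{i,j}\frac{\operatorname{sgn}(a_i)(-\theta_i)^k}{(s+\gamma_{ij})^{k+1}}.$$
In a rational function of the form $w_k(s)-w_k(s+1)$, the partial fraction coefficients of each order sum to zero over each class of poles modulo $\mathbb Z$. Therefore
$$\sum_\theta\theta^kD_\theta=0\qquad(0\le k<m). \tag{2}$$
By the Vandermonde determinant, $m$ is less than the number of slopes. Hence $m\le N-1$.

*The position.* By (2) with $k=0$, the supports of two different $D_\theta$ share a class $\gamma$. The point $s=-\gamma$, $\varepsilon=0$ is then a vertex on the line.

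*The direction.* The subgroup of $K/\mathbb Z$ generated by the $\gamma_{ij}$ is finitely generated and has cyclic torsion. So it has an injective character $\chi$ with values in $\mathbb C^*$. Put
$$\widehat D_\theta(h)=\sum_\gamma D_\theta(\gamma)\chi(\gamma)^h .$$
This vanishes unless $n_\theta\mid h$, and
$$\widehat D_\theta(kn_\theta)=n_\theta\sum_cE_\theta(c)\chi(c)^k .$$
For $\theta=\theta_i$, the last sum has between $1$ and $N_i$ terms. By Vandermonde again, it is nonzero for some $1\le k\le N_i$.

Let $h\ge1$ be minimal such that some $\widehat D_\theta(h)\ne0$. Since $\sum_\theta\widehat D_\theta=0$, this happens for two slopes $\theta_i\ne\theta_j$. By minimality,
$$h=k|\lambda_i(v)|=k'|\lambda_j(v)|\qquad\text{with } 1\le k\le N_i,\quad 1\le k'\le N_j .$$
So one of the forms $k\lambda_i\pm k'\lambda_j$ vanishes at $v$, and the line is critical. ∎

Let $\mathcal P$ be the set of irreducible $p$ with $\deg_xp>0$. These are the primes of $F[x]$, where $F=K(y)$, and $\sigma_x$ permutes them freely. For $p\in\mathcal P$, define
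$$\operatorname{res}_p(g)=\sum_{j\in\mathbb Z}\sigma_x^jg\ \in P_p .$$
The sum is finite. The map $\operatorname{res}_p$ vanishes on $\Delta_xM$, and $\operatorname{res}_{\sigma^vp}(\sigma^vg)=\sigma^v\operatorname{res}_p(g)$.

**Lemma 6.** Let $\varphi\in q^{-1}RT$, and let $m_0$ bound the multiplicities of the irreducible factors of $q$. Suppose $\varphi=\Delta_xg+\Delta_yh$. Then every $\operatorname{res}_p(h)$ has order at most $m_0+N-1$. These residues vanish outside finitely many $\sigma_x$-orbits, computable from $T$ and $q$.

*Proof.* Each $\operatorname{res}_p(\varphi)$ has order at most $m_0$. It vanishes unless $p$ is a $\sigma_x$-shift of a factor of $q$.

Suppose $p$ is not a line. Then the polynomials $\sigma_y^kp$ lie in distinct $\sigma_x$-orbits. Put $e_k(\psi)=\operatorname{res}_p(\sigma_y^{-k}\psi)$, which is zero for almost all $k$. We have $e_k(\varphi)=e_{k-1}(h)-e_k(h)$, so
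$$\operatorname{res}_p(h)=\sum_{k>0}e_k(\varphi)=-\sum_{k\le0}e_k(\varphi).$$
This has order at most $m_0$. It vanishes unless, for some $k'\le0<k$, both $\sigma_y^{k'}p$ and $\sigma_y^kp$ are $\sigma_x$-shifts of factors of $q$. The two factors determine $k-k'$. So finitely many $\sigma_x$-orbits remain, and (T3) finds them.

Suppose $p$ is a line. Its stabilizer is generated by $\tau=\sigma_x^{v_1}\sigma_y^{v_2}$ with $v_2>0$. Modulo $\Delta_xM$,
$$\tau h-h\equiv\sum_{k=0}^{v_2-1}\sigma_y^k\varphi .$$
Hence $(\tau-1)\operatorname{res}_p(h)$ has order at most $m_0$. By the definition of resonance, $\operatorname{res}_p(h)$ has order at most $m_0+r(p)$. If $p$ is not a $G$-shift of a factor of $q$, we may replace $m_0$ by $0$ here. Now apply Proposition 5, and note that the $G$-orbit of $p$ consists of $v_2$ orbits under $\sigma_x$. ∎

**Lemma 7.** Let $p_1,\dots,p_r\in\mathcal P$ lie in distinct $\sigma_x$-orbits, and let $m\ge0$. One can compute a finite-dimensional $F$-subspace $W$ of $Q=M/\Delta_xM$ with the following property. It contains the class of every $h$ whose residues have order at most $m$ and vanish outside these orbits.

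*Proof.* A class in $P_p$ of order at most $m$ has a representative in $p^{-m-N}F[x]T$. This representative has no other pole in $\mathcal P$. In particular, the map
$$\pi:M\to\bigoplus_{p\in\mathcal P}P_p$$
is onto.

Put $U=\prod p_i^{m+N}$. After subtracting an element of $U^{-1}F[x]T$, we may assume that all residues of $h$ vanish. Since $\sigma_x$ permutes the summands freely, $\pi(h)$ then lies in the image of $\Delta_x$. So $h\in\ker\pi+\Delta_xM$.

We claim that $\ker\pi=\sum_jF[x]\,\sigma_x^jT$. Both sides are $F[x]$-modules, and the right side is contained in the left. It suffices to find, for each $p\in\mathcal P$, an integer $j$ with $\nu_p(\sigma_x^jT)=0$. By (1), all indices $i$ for which $p$ divides an element of $\ell_i+\mathbb Z$ have the same form $\lambda_i$, and $\lambda_i(1,0)\ne0$. Any $j$ with $j\lambda_i(1,0)$ sufficiently large works. If there is no such index, take $j=0$.

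Hence $\ker\pi\subset F[x]T+\Delta_xM$, and we may take for $W$ the image of $U^{-1}F[x]T$. To find a finite spanning set, write $\sigma_xT/T=\alpha/\beta$ with $\alpha,\beta\in F[x]$. Then
$$\Delta_x\big(x^k\beta(x-1)T\big)=\big(\alpha(x)(x+1)^k-\beta(x-1)x^k\big)T .$$
Either the leading terms on the right do not cancel, or the next coefficient is a nonconstant affine function of $k$. So this polynomial has degree $k+\delta$ for all $k\ge k_0$, with $\delta$ and $k_0$ computable. These relations reduce $F[x]T$ to bounded degree. Division by $U$ completes the proof. ∎

Take for $q$ a common denominator of the $\varphi_j/T$. Lemmas 6 and 7 give a space $W$ such that $\sum a_j\varphi_j$ is summable exactly when its class lies in $\Delta_yW$. By (T1) and Lemma 4, **(P) is solvable for $n=2$ and gamma rank $2$.**

**Example.** For $a,b\in K^*$, the term $H=a^xb^y/(x!\,y!)$ is summable if and only if $a+b=0$.

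The critical lines are $x\pm y\in\mathbb Z$. Resonance requires $\tau H/H$ to tend to $1$ at infinity along the line. The limit is $0$ on the lines $x-y=c$, and $-a/b$ on the lines $x+y=c$.

So if $a+b\ne0$, all residues of a certificate $h$ vanish. The proof of Lemma 7 then gives $h\equiv f(y)H$ modulo $\Delta_xM$. Since $H\notin\Delta_xM$, the term $b^y/y!$ would be Gosper-summable, which it is not.

If $a+b=0$, then
$$H=(\Delta_y-\Delta_x)\Big(\frac{xy}{b\,(x+y-1)}\,H\Big).$$
The preceding argument shows that a pole on some line $x+y\in\mathbb Z$ is unavoidable. No such line appears in the shift quotients of $H$.

## 4. Proof of Theorem 1(a)

We use induction on $n$, for all ground fields at once. By (T1) and Section 3, we may assume that the gamma rank is less than $n$. After a unimodular change of variables, no $\lambda_i$ involves $x_1$. All quotients $\sigma^vT/T$ then lie in $F'=K(x_2,\dots,x_n)$.

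Partial fractions in $x_1$ give
$$M=F'[x_1]T\oplus\bigoplus_pM^{(p)},$$
where $M^{(p)}$ consists of the multiples of $T$ by proper fractions whose denominator is a power of $p$. The first summand is $G$-stable, and $G$ permutes the others.

Every element of the first summand is summable, because $z_1\sigma_1-1$ is surjective on $F'[x_1]$. Therefore
$$M/IM=\bigoplus_{\text{orbits}}H_0(G_p,M^{(p)}).$$
The component of $\varphi$ at $p$ is computed by shifting to $p$ all its partial fractions in the orbit of $p$, using (T3).

Let $\xi$ be the class of $x_1$ in $\kappa=F'[x_1]/(p)$. The embedding
$$F'(x_1)\to\kappa((\varepsilon)),\qquad x_1\mapsto\xi+\varepsilon,$$
commutes with $G_p$, which fixes $\varepsilon$. The shift quotients of $T$ do not involve $\varepsilon$. So the coefficients of $\varepsilon^{-1},\varepsilon^{-2},\dots$ define a map of $G_p$-modules
$$M^{(p)}\longrightarrow\bigoplus_{k\ge1}M|_p .$$
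It is injective, since a proper fraction without poles is zero. Comparing $F'$-dimensions at each pole order shows that it is bijective.

Thus $\varphi$ is summable if and only if finitely many computable elements of the modules $M|_p$ are summable. These elements depend $K$-linearly on $\varphi$. By Lemma 3, each $M|_p$ has fewer variables and gamma rank at most $2$. The induction hypothesis finishes the proof. ∎

## 5. Proof of Theorem 1(b)

Call a $G$-module $X$ *acyclic* if $H_i(G,X)=\operatorname{Tor}_i^O(O/I,X)$ vanishes for all $i>0$.

Let $\mathcal D=R\rtimes G$. It is the ring of differential operators on the torus $\operatorname{Spec}O$, with $x_j$ acting as $-\sigma_j\,\partial/\partial\sigma_j$. The next lemma is where transcendence is used.

**Lemma 8.** Let $T$ be generic and $\varphi\in BT$. There is $d\in O\setminus I$ such that $(\mathcal D\varphi)[1/d]$ is finitely generated over $O[1/d]$. Moreover, $BT$ is acyclic.

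*Proof.* For each linear factor $\ell$ of the denominator of $\varphi/T$, insert the pair $1/(\Gamma(\ell)\Gamma(1-\ell))$ into (1). This only changes the signs of some $z_j$. The condition $\ell_i+\ell_j\notin\mathbb Z$ is lost, but this proof does not use it.

Now $\varphi\in RT_m$ for every $m\in\mathbb Z_{\ge1}^N$, where $T_m=T/\prod(\ell_i)_{m_i}$. The term $T_m$ is (1) with $c$ replaced by $c+m$. Since $O$ is Noetherian, it suffices to prove finite generation for one $T_m$.

Consider the term $V=\prod1/\Gamma(\lambda_i+C_i)$ over $\mathbb Q(C)$, with indeterminates $C_i$. Fix $j$, and consider
$$\sigma^v(x_j^kV)/V,\qquad 0\le k\le e,\quad v\in\{0,\dots,h\}^n .$$
Over a common denominator, these have numerators of degree at most $\beta h+e$ in $x$, where $\beta$ depends only on the $\lambda_i$. If $e\ge\beta^n$ and $h$ is large, their number $(e+1)(h+1)^n$ exceeds $(\beta h+e+1)^n$. They are then linearly dependent over $\mathbb Q(C)$. This gives a relation
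$$\sum_{k=0}^{e_j}\alpha_{jk}(C,\sigma)\,x_j^kV=0,\qquad\alpha_{jk}\in\mathbb Q[C,\sigma],\quad\alpha_{je_j}\ne0 .$$

Specializing $C=c+m$ and multiplying by $z^x$ yields
$$\sum_{k=0}^{e_j}\alpha_{jk}(c+m,\sigma/z)\,x_j^kT_m=0 . \tag{3}$$
By genericity, $\prod_j\alpha_{je_j}(C,1/z)$ is a nonzero polynomial in $C$. Choose $m$ so that it does not vanish at $c+m$. Then
$$d=\prod_j\alpha_{je_j}(c+m,\sigma/z)\notin I .$$

Multiply (3) on the left by monomials in $x$. Commuting such a monomial past an element of $O$ adds only terms of lower degree in $x$. So every $x^bT_m$ with some $b_j\ge e_j$ is an $O[1/d]$-combination of terms of lower total degree. This proves finite generation.

On a smooth variety in characteristic zero, a module over the differential operators that is coherent over the structure sheaf is locally free [16, Theorem 1.4.10]. Thus $\mathcal D\varphi$ is flat over $O$ at $I$, and hence acyclic. So is $BT$, the directed union of these modules. ∎

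For any $T$, the ring $B$ is regular and $BT$ is free of rank one. Its Cousin complex is therefore exact [15, Chapter IV]:
$$0\to BT\to C^0\to C^1\to\dots\to C^n\to0,\qquad C^j=\bigoplus_{\operatorname{ht}\mathfrak p=j}H^j_{\mathfrak p}(B_{\mathfrak p}T). \tag{4}$$
The sum runs over primes of $B$, and $H^j_{\mathfrak p}$ is local cohomology. The complex is canonical, so $G$ acts on it. Its first terms are
$$C^0=M,\qquad C^1=\bigoplus_{p\in\mathcal P^*}P_p,$$
where $\mathcal P^*$ is the set of irreducible polynomials that are not integer-linear.

**Proposition 9.** Let $T$ be generic. Then:

1. $M$ is acyclic.
2. $IM\cap BT=I\cdot BT$.
3. An element of $M$ lies in $BT+IM$ if and only if its image in $H_0(G,C^1)$ is zero.

*Proof.* We use induction on $n$; the case $n=0$ is trivial.

Let $\mathfrak p$ have height $j\ge1$. By Lemma 3, $B_{\mathfrak p}$ has regular parameters $\pi_1,\dots,\pi_j$ fixed by $G_{\mathfrak p}$. Hence, as $G_{\mathfrak p}$-modules,
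$$H^j_{\mathfrak p}(B_{\mathfrak p}T)=\varinjlim_m\ B_{\mathfrak p}T/(\pi_1^m,\dots,\pi_j^m)T .$$
Monomial ideals in the $\pi_i$ filter each term, with quotients isomorphic to $M|_{\mathfrak p}$. This module is $G_{\mathfrak p}$-acyclic by Lemma 3 and induction. By Shapiro's lemma, $C^j$ is acyclic for $j\ge1$.

Let $Z^j=\ker(C^j\to C^{j+1})$, so that $Z^1=M/BT$. Apply descending induction to the sequences
$$0\to Z^j\to C^j\to Z^{j+1}\to0.$$
For $j\ge1$, this shows that $Z^j$ is acyclic and that $H_0(G,Z^j)\to H_0(G,C^j)$ is injective. The case $j=1$ gives statement 3. Statements 1 and 2 follow from Lemma 8 and the sequence $0\to BT\to M\to Z^1\to0$. ∎

We now solve (P) for generic $T$, by induction on $n$.

**Step 1: reduction to proper terms.** We have
$$H_0(G,C^1)=\bigoplus_{\text{orbits}}H_0(G_p,P_p).$$
The component of $\varphi$ at $p$ is represented by the finite sum $\sum_{v\in G/G_p}\sigma^v\varphi$, which is computable by (T3).

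Let $P_p^{\le m}$ be the submodule of classes of order at most $m$. Multiplication by $p^m$ identifies $P_p^{\le m}/P_p^{\le m-1}$ with $M|_p$. We call the image of a class there its *leading coefficient*.

The module $P_p/P_p^{\le m}$ is filtered by copies of $M|_p$, so it is acyclic. Therefore $H_0(G_p,P_p^{\le m})$ injects into $H_0(G_p,P_p)$. Consequently, an element of $P_p^{\le m}$ can vanish in $H_0(G_p,P_p)$ only if its leading coefficient is summable in $M|_p$.

By induction, we can compute the subspace of parameters $a$ for which the leading coefficient is summable. For each vector in a basis of that subspace, lift the certificates to $P_p^{\le m}$ and subtract their differences. This lowers the order without changing the homology class. Repeat down to order $0$, for each of the finitely many relevant orbits.

By Proposition 9(3), this computes the space of all $a$ with $\sum a_j\varphi_j\in BT+IM$. For a basis of that space, find representatives in $BT$ by enumeration. We may thus assume that all $\varphi_j$ lie in $BT$.

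**Step 2: proper terms.** Use $y=x_n$, $F$ and $Q$ as in Lemma 4. As a term in $x_1,\dots,x_{n-1}$ over $F$, the term $T$ is generic. So relations in $Q$ are computable by induction.

Let $W$ be the $F$-span of all $\sigma_n^i\overline{\varphi_j}$ with $i\ge0$. By (T4) it is finite-dimensional, so $\sigma_nW=W$. We compute it by adding shifts until they become dependent.

Suppose that $\varphi=\sum a_j\varphi_j$ is summable. By Proposition 9(2), $\varphi=\sum\Delta_ig_i$ with $g_i\in BT$. We claim that $\overline{g_n}\in W$.

The image $e$ of $g_n$ in $Q/W$ is $G$-invariant. Hence $y^ie$ is killed by $I^{i+1}$. All these elements lie in the image $X$ of $\mathcal Dg_n$ in $Q/W$.

By Lemma 8, $X[1/d]$ is finitely generated over $O[1/d]$ for some $d\notin I$. The $I$-power torsion of $X$ embeds in $X[1/d]$, so it is finite-dimensional over $K$. The elements $y^ie$ are therefore $K$-linearly dependent. Since $Q/W$ is a $K(y)$-vector space, $e=0$. This proves the claim.

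Thus $\varphi$ is summable exactly when $\overline\varphi\in\Delta_nW$, and Lemma 4 applies. ∎

## 6. Proof of Theorem 2

The variables are now $t,x,y$, and $T$ is arbitrary. Let $\Lambda=\langle\sigma_x,\sigma_y\rangle$ and $JM=\Delta_xM+\Delta_yM$.

Call an element of a $K(t)[\sigma_t]$-module *finite* if its shifts span a finite-dimensional $K(t)$-space. Then $H$ has a telescoper exactly when its class in $M/JM$ is finite.

Let $\operatorname{Res}H$ be the image of $H$ in
$$H_0(\Lambda,C^1)=\bigoplus_{p\in\mathcal P^*/\Lambda}H_0(\Lambda\cap G_p,\,P_p).$$
Representatives of its components $\operatorname{Res}_pH$ are computable by (T3).

**Lemma 10.** We have $\operatorname{Res}H=0$ if and only if $H\in BT+JM$. The term $H$ has a telescoper if and only if $\operatorname{Res}H$ is finite.

*Proof.* Since $K$ is algebraically closed, $B$ is a localization of $K(t)[x,y]$. So (4) gives an exact sequence
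$$0\to M/BT\to C^1\to C^2\to0 .$$
The primes of height two come from maximal ideals of $K(t)[x,y]$, on which $\Lambda$ acts freely. Hence $H_1(\Lambda,C^2)=0$, and $H_0(\Lambda,M/BT)$ injects into $H_0(\Lambda,C^1)$. This is the first claim.

A telescoper annihilates $\operatorname{Res}H$. Conversely, suppose that $L_1\ne0$ annihilates $\operatorname{Res}H$. Then $L_1H\in BT+JM$. By (T4), some $L_2\ne0$ satisfies $L_2L_1H\in JM$. ∎

By Lemma 3, each $p\in\mathcal P^*$ has a stabilizer of rank at most one. When $G_p=\mathbb Zv\neq0$, we use the notation of that lemma and write
$$\tau=\sigma^v:s\mapsto s+1,\qquad M|_p=L(s)\overline T,\qquad\rho=\tau\overline T/\overline T .$$
Since $p$ is not integer-linear, we have:

> $(*)$ No nonzero integer linear form in $u$ has its image in $K\subset L$.

**Lemma 11.** Suppose $\lambda_i(v)\ne0$, and let $s_i\in L$ be the zero of the restriction of $\ell_i$. Then
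$$\sum_{h\in\mathbb Z}\operatorname{ord}_{s_i+h}\rho\ne0 .$$

*Proof.* Exactly one linear factor of $(\ell_i)_{\lambda_i(v)}$ vanishes at a point of $s_i+\mathbb Z$. Suppose that a factor of $(\ell_j)_{\lambda_j(v)}$ also vanishes at a point of this class. Both $\ell_i$ and $\ell_j$ are integers at that point.

The form $\lambda_j(v)\lambda_i-\lambda_i(v)\lambda_j$ involves only $u$, and its image lies in $K$. By $(*)$ it is zero, so $\lambda_j=\pm\lambda_i$. The minus sign would give $\ell_i+\ell_j\in\mathbb Z$. Hence all contributing factors have exponents of the same sign. ∎

The module $H_0(\Lambda,C^1)$ is a direct sum of submodules indexed by $G$-orbits. So finiteness of $\operatorname{Res}H$ can be tested on each orbit $Gp$ separately.

### Case A: $G_p\subset\Lambda$

Here $\sigma_t$ freely permutes the $\Lambda$-orbits in $Gp$. A nonzero element has infinitely many shifts with disjoint supports, so it is not finite. The condition is therefore that **all components of $\operatorname{Res}H$ in this orbit vanish**.

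If $G_p=0$, this is tested directly. Otherwise we must decide whether a given $\eta\in P_p$ lies in $(\tau-1)P_p$.

We first show that every $\tau$-invariant leading coefficient lifts to an invariant element of $P_p$. Suppose that $a\overline T\ne0$ is invariant, so that $\rho=a/\tau a$. Lemma 11 forces all $\lambda_i(v)=0$. Then $\rho=z^v$, and letting $s\to\infty$ gives $z^v=1$. Hence $a\in L$, and it lifts to an invariant element of $K(u)T$.

It follows that if $\eta=(\tau-1)\eta'$, we can subtract invariants until the order of $\eta'$ is at most that of $\eta$. So the leading coefficient of $\eta$ must be summable in $M|_p$, which (T1) decides. If it is summable, subtract the difference of a lifted certificate, and repeat with lower order.

### Case B: $G_p=\mathbb Zv$ with $e=t(v)>0$

Now $\Lambda\cap G_p=0$, and $Gp$ consists of $e$ orbits under $\Lambda$. The operator $\sigma_t^e$ acts as $\tau$ on each summand $P_p$. So we must test whether each component is finite with respect to $K(t)[\tau]$.

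The leading coefficient $a\overline T\neq0$ of a nonzero finite element is finite. It therefore satisfies a relation
$$\sum_{j=0}^db_j(t)\,\tau^j(a\overline T)=0,\qquad b_j\in K[t],\quad b_0b_d\ne0,\quad d\ge1 .$$
Note that $L(s)=L(t)$. Let $s_0\in\overline L$ be a point at which the value of $t$ is not in $K$. The nonzero $b_j$ are units at all points of $s_0+\mathbb Z$.

Choose $\omega:\mathbb Z\to\mathbb Z$ with
$$\omega(h+1)-\omega(h)=\operatorname{ord}_{s_0+h}(\rho\,\tau a/a).$$
Divide the relation by $a\overline T$. Its $j$-th term, if nonzero, then has order $\omega(h+j)-\omega(h)$ at $s_0+h$. Therefore
$$\omega(h)\ge\min_{1\le j\le d}\omega(h+j),\qquad\omega(h+d)\ge\min_{0\le j<d}\omega(h+j).$$
Together, these inequalities show that
$$\min_{0\le j<d}\omega(h+j)\quad\text{is independent of } h. \tag{5}$$

**B1. Some $\lambda_i\ne\pm t$ has $\lambda_i(v)\ne0$.** Apply $(*)$ to the nonzero form $e\lambda_i-\lambda_i(v)t$. It shows that the value of $t$ at $s_i$ is not in $K$. Take $s_0=s_i$.

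By Lemma 11, $\omega$ has different limits at $+\infty$ and $-\infty$. This contradicts (5). So $P_p$ has no nonzero finite element, and again **the components must vanish**.

**B2. Every $\lambda_i\ne\pm t$ has $\lambda_i(v)=0$.** Then $\tau T/T\in K(t)$. We claim that **the finite elements of $P_p$ are exactly the classes of finite sums**
$$\sum_jf_j(t)\,r_j(u)\,T,\qquad f_j\in K(t),\quad r_j\in K(u). \tag{6}$$
Each summand spans a $\tau$-stable $K(t)$-line, so these classes are finite.

Conversely, in (5) we may take $\omega(h)=\operatorname{ord}_{s_0+h}a$. This is zero for large $|h|$, so (5) shows that it is never negative. Hence $a\in L(t)$ has poles only at points $t\in K$, and its monic denominator lies in $K[t]$.

Such a leading coefficient lifts to an element of the form (6). Subtract the lift and use induction on the order. This proves the claim, and the same procedure decides whether a given class has the form (6).

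### Conclusion

Cases A and B decide whether $\operatorname{Res}H$ is finite. By Lemma 10, they decide whether $H$ has a telescoper.

If it does, apply Theorem 1(a) in the variables $x,y$ over $K(t)$ to $H,\sigma_tH,\dots,\sigma_t^kH$, for $k=0,1,2,\dots$. The first nonzero solution is a telescoper of minimal order. This proves (a).

Under the hypothesis of (b), case B2 cannot occur, since it would force $t(v)=0$. So $\operatorname{Res}H$ is finite only when it is zero, and Lemma 10 gives (b). ∎

The hypothesis of (b) cannot simply be dropped, as is already known for rational functions [8]. For example, $1/((t+x)^2+y^3)$ has the telescoper $\sigma_t-1$ and a nonzero residue.
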